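\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{\bf Best Monotone Degree Conditions for $k$-Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bauer, Broersma, van den Heuvel, Kahl and Schmeichel found the best monotone
degree condition for a graph to have a 2-factor. We find the best monotone
condition for a $k$-factor, for every $k$ and every order $n>k$ with $kn$
even. The condition is explicit, and can be tested in $O(n^2)$ arithmetic
operations whatever the value of $k$.

\vspace{1.5mm}\noindent
The same authors conjectured that such a theorem, when written as a list of
Chv\'atal-type conditions, has length superpolynomial in $k$. We prove this
whenever $(n-k)/\log k\to\infty$, and show that the length is polynomial
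when $n-k=O(\log k)$.

\vspace{1.5mm}\noindent
Finally, we determine the exact exponential rate. As $k$ and $n/k$ tend to
infinity, the number of nonredundant conditions is $n\,e^{(2\kappa+o(1))k}$,
for an explicit constant $\kappa$ with $e^{2\kappa}\approx24.9$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $e(X)$ for the
number of edges inside a vertex set $X$, and $e(X,Y)$ for the number of
edges between disjoint sets $X$ and $Y$. A vertex is \emph{universal} if it
is adjacent to all other vertices, and $G+H$ is the join of $G$ and $H$. We
put $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$.

The degree sequence $\pi(G)=(d_1\le\dots\le d_n)$ of a graph is always
listed in nondecreasing order. A sequence $\pi'$ \emph{majorizes} $\pi$,
written $\pi'\ge\pi$, if $d_i'\ge d_i$ for all $i$. A \emph{$k$-factor} is
a $k$-regular spanning subgraph, and a graphical sequence is \emph{forcibly
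$k$-factor graphical} if all its realizations have one. Throughout, we
assume that
\[1\le k<n\qquad\text{and}\qquad kn\text{ is even},\]
which says exactly that $K_n$ has a $k$-factor.

A sufficient degree condition for a graph property is \emph{monotone} if,
whenever it holds for $\pi$, it holds for every graphical $\pi'\ge\pi$. It
is \emph{weakly optimal} if every graphical sequence violating it is
majorized by the degree sequence of a graph without the property. A
condition with both features is called \emph{best monotone}, since it is
implied by every other monotone sufficient condition
\cite[Theorem~1.3]{BBHKS}. The model is Chv\'atal's condition for
hamiltonicity~\cite{Ch}; see \cite{Survey} for a survey. The best monotone
condition for a 1-factor is due to Las Vergnas~\cite{LV}. Bauer, Broersma,
van den Heuvel, Kahl and Schmeichel settled the next case.

\begin{thm}[\cite{BBHKS}]\label{thm:two}
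For $n\ge3$, and with $d_0=0$, the following requirements together form a
best monotone condition for a $2$-factor:
\begin{itemize}
\item[(i)] if $n$ is odd, then $d_{(n+1)/2}\ge(n+1)/2$;
\item[(ii)] if $n$ is even, then $d_{n/2-1}\ge n/2$ or $d_{n/2+1}\ge n/2+1$;
\item[(iii)] if $0\le i\le(n-2)/2$, $d_i\le i$ and $d_{i+1}\le i+1$, then
$d_{n-i-1}\ge n-i-1$ or $d_{n-i}\ge n-i$;
\item[(iv)] if $1\le i\le(n-5)/2$, $d_{i-1}\le i$ and $d_{i+2}\le i+1$, then
$d_{n-i-3}\ge n-i-2$ or $d_{n-i}\ge n-i-1$.
\end{itemize}
\end{thm}

For general $k$ they gave a monotone sufficient condition
\cite[Theorem~4.3]{BBHKS}, which already for $k=2$ is not best monotone.
There are also sharp conditions for a $k$-factor in terms of the minimum
degree~\cite{Ka} and of degree sums \cite{LY,LN}. To our knowledge, no best
monotone condition has been found for any $k\ge3$.

The expected difficulty is the length of such a theorem. A \emph{sink} is a
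maximal element, under majorization, among the degree sequences of
$n$-vertex graphs with no $k$-factor. Let $f(k,n)$ be the number of sinks. A
sink $(a_1,\dots,a_n)$ gives the \emph{Chv\'atal-type condition} `$d_i>a_i$
for some $i$'. The conjunction of these $f(k,n)$ conditions is best
monotone, and none of them is redundant \cite[Section~2]{Survey}. For
$k$-edge-connectivity, Kriesell showed that the corresponding number is
superpolynomial in $k$ (see \cite[Theorem~3.1.3]{Survey}). The analogue for
factors is Conjecture~4.1 of \cite{BBHKS}, which was made precise as follows.

\begin{conj}[{\cite[Conjecture~3.4.3]{Survey}}]\label{conj}
There are constants $a,b>0$ such that $f(k,n)$ is superpolynomial in $k$ in
the range $n\ge ak+b$.
\end{conj}

In Section~\ref{s2} we extend Theorem~\ref{thm:two} to all $k$ and $n$. Our
condition uses sums of degrees rather than single degrees, and this allows
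it to be tested in quadratic time. The main step is to show that parity
obstructions to a $k$-factor are irrelevant up to majorization. In
Section~\ref{s3} we prove Conjecture~\ref{conj}, with any $a>1$ and with
exponential growth. In Section~\ref{s4} we find the exact growth rate when
$n/k$ is large.

We will use two classical factor theorems. For disjoint $A,B\subseteq V(G)$,
call a component $X$ of $G-A-B$ \emph{odd} if $k|X|+e(X,B)$ is odd. Let
$q(A,B)$ be the number of odd components, and put
\[\Theta_G(A,B)=\sum_{v\in B}d_{G-A}(v)-k(|B|-|A|)-q(A,B).\]

\begin{thm}[Belck \cite{Be}, Tutte \cite{Tu}]\label{thm:tutte}
The number $\Theta_G(A,B)$ has the parity of $kn$, and so is even. The graph
$G$ has no $k$-factor if and only if $\Theta_G(A,B)<0$ for some disjoint
$A,B$.
\end{thm}

\begin{thm}[Lov\'asz \cite{Lo}]\label{thm:lovasz}
Let $0\le g\le g'$ be integer functions on the vertices of a graph $\Gamma$.
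The minimum of $\sum_v(g(v)-d_H(v))^+$, over spanning subgraphs $H$ with
$d_H\le g'$, equals the maximum, over disjoint $S,T\subseteq V(\Gamma)$, of
\[\sum_{v\in T}\bigl(g(v)-d_{\Gamma-S}(v)\bigr)-\sum_{v\in S}g'(v)+\tau.\]
Here $\tau$ counts the components $X$ of $\Gamma-S-T$ such that $g=g'$ on
$X$ and $\sum_{v\in X}g'(v)+e(X,T)$ is odd.
\end{thm}

This formula is often stated for the least total distance of the degrees
$d_H(v)$ from the intervals $[g(v),g'(v)]$, over all spanning subgraphs. The
two minima agree, since deleting an edge at a vertex with $d_H(v)>g'(v)$
does not increase that distance.

\section{Best monotone condition for a {\boldmath$k$}-factor}\label{s2}

Let $\pi=(d_1\le\dots\le d_n)$. For integers $a\ge0$ and
$0\le p\le b\le n-a$, put
\[M(a,b,p)=\sum_{i=p+1}^{b}(d_i-a)+\sum_{i=p+1}^{n-a}\bigl(d_i-(n-p-1)\bigr)^+.\]
We also need a parity term. Put $\rho(a,b,p)=1$ if
\[d_i\ge n-p-1\ \text{ for all }b<i\le n-a,\qquad\text{and}\qquad
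\sum_{i=p+1}^b(n-p-1-d_i)^+\ \text{ is odd},\]
and put $\rho(a,b,p)=0$ otherwise.

\begin{thm}\label{thm:main}
Let $\pi=(d_1\le\dots\le d_n)$ be graphical, with $1\le k<n$ and $kn$ even.
If
\begin{equation}\label{eq:main}
\max_{0\le p\le b}\bigl(M(a,b,p)+\rho(a,b,p)\bigr)\ge k(b-a)
\qquad\text{for all }0\le a<b\le n-a,
\end{equation}
then $\pi$ is forcibly $k$-factor graphical. This condition is best
monotone, and it can be tested in $O(n^2)$ arithmetic operations.
\end{thm}

Call a pair $(A,B)$ of disjoint vertex sets of $G$ a \emph{barrier}, of
\emph{type} $(|A|,|B|)$, if
\[\sum_{v\in B}d_{G-A}(v)<k(|B|-|A|).\]
The type $(a,b)$ of a barrier satisfies $0\le a<b\le n-a$. A graph with a
barrier has no $k$-factor: the degrees on $B$ in a $k$-factor add up to
$k|B|$, and edges to $A$ supply at most $k|A|$ of this. The converse is
false, but our first lemma says that it is true up to majorization.

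\begin{lem}\label{lem:reduce}
If $G_0$ has no $k$-factor, then some graph $G$ with $\pi(G)\ge\pi(G_0)$ has
a barrier.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:tutte} there are triples $(G,A,B)$ with
$\pi(G)\ge\pi(G_0)$ and $\Theta_G(A,B)<0$. Choose one for which
$C=V(G)-A-B$ is smallest. By parity, $\Theta_G(A,B)\le-2$. If $q(A,B)\le1$,
then $(A,B)$ is a barrier, so suppose that $q(A,B)\ge2$.

For $v\in C$, let $N_B(v)$ be the set of its neighbors in $B$, and put
$y(v)=|N_B(v)|$. As in \cite{KW} and \cite[Lemma~4.5]{BBHKS}, we have
$y(v)\le k-1$. Indeed, otherwise moving $v$ to $A$ would make $C$ smaller
and increase $\Theta$ by at most $k-y(v)+1\le1$.

Take two odd components $C_1,C_2$, of orders $c_1\le c_2$, and write
\[C_1=\{v_1,\dots,v_{c_1}\},\qquad C_2=\{w_1,\dots,w_{c_1}\}\cup W,
\qquad |W|=c_2-c_1.\]
Form $G'$ by deleting each pair $v_i,w_i$, inserting two new vertices
$r_i,s_i$ in its place, and adding edges as follows.
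\begin{itemize}
\item Make every vertex of $A'=A\cup\{s_2,\dots,s_{c_1}\}$ universal, and
make $W\cup\{s_1\}$ a clique.
\item Join $r_i$ to the smaller of the sets $N_B(v_i),N_B(w_i)$ (to either
one in case of a tie), and to any $\min\{(y(v_i)-y(w_i))^+,\,|W|\}$ vertices
of $W$.
\item Join $s_1$ to the one of $N_B(v_1),N_B(w_1)$ that was not used for
$r_1$.
\end{itemize}

We check that $\pi(G')\ge\pi(G)$. We have
\[d_G(v_i)\le|A|+c_1-1+y(v_i),\qquad d_G(w_i)\le|A|+c_2-1+y(w_i).\]
The degree of $r_i$ equals the smaller of these two bounds, and the degree
of $s_i$ is at least the larger. A vertex $w\in W$ has degree at least
$|A|+c_2-1+y(w)\ge d_G(w)$ in $G'$. A vertex of $B$ has at least as many
neighbors in $\{r_i,s_i\}$ as it had in $\{v_i,w_i\}$. The vertices of $A$
are universal, and no other vertex has lost an edge.

Now put $B'=B\cup\{r_1,\dots,r_{c_1}\}$, and compare
$\sum_{v\in B'}d_{G'-A'}(v)$ with $\sum_{v\in B}d_{G-A}(v)$. Deleting
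$v_i,w_i$ removes $y(v_i)+y(w_i)$ from the sum. The edges at $r_i$ add at
most
\[2\min\{y(v_i),y(w_i)\}+(y(v_i)-y(w_i))^+\le y(v_i)+y(w_i),\]
and the edges at $s_1$ add at most $k-1$. So the sum grows by at most $k-1$.
Also $|B'|-|A'|=|B|-|A|+1$, and every odd component other than $C_1,C_2$ is
still an odd component. Hence
\[\Theta_{G'}(A',B')\le\Theta_G(A,B)+(k-1)-k+2<0.\]
Since $|A'\cup B'|>|A\cup B|$, this contradicts the choice of $(G,A,B)$.
\end{proof}

It remains to decide which sequences are majorized by the degrees of a graph
with a barrier. For $0\le a<b\le n-a$, define
\[m_\pi(a,b)=\min\sum_{v\in B}d_{G-A}(v),\]
the minimum being over all $G$ with $\pi(G)\ge\pi$ and all disjoint $A,B$ of
sizes $a,b$. Making the vertices of $A$ universal does not change the sum.
We may then label the vertices $1,\dots,n$ in nondecreasing order of degree,
with $A$ last, and the best choice of $B$ is $[b]$. Thus $m_\pi(a,b)$ is the
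minimum of $\sum_{i\le b}(d_G(i)-a)$ over the graphs $G$ on $[n]$ in which
$d_G(i)\ge d_i$ for all $i$ and the last $a$ vertices are universal. In
particular,
\begin{equation}\label{eq:easy}
m_\pi(a,b)\ge\sum_{i\le b}(d_i-a)^+.
\end{equation}

\begin{lem}\label{lem:formula}
We have $m_\pi(a,b)=\max_{0\le p\le b}\bigl(M(a,b,p)+\rho(a,b,p)\bigr)$.
\end{lem}

\begin{proof}
We pass to complements. Put $\bar d_i=n-1-d_i$ for $i\le n-a$, and
$\bar d_i=0$ for $i>n-a$. This sequence is nonincreasing. We have
$m_\pi(a,b)=\sum_{i\le b}(d_i-a)+\Delta$, where $\Delta$ is the minimum of
$\sum_{i\le b}(\bar d_i-d_H(i))$ over the graphs $H$ on $[n]$ with
$d_H(i)\le\bar d_i$ for all $i$. Let
\[E_p=\sum_{i\le p}\bar d_i-p(p-1)-\sum_{i>p}\min\{p,\bar d_i\}\]
be the excess in the $p$th Erd\H{o}s--Gallai inequality \cite{EG}. Since
$d_i-a+\bar d_i=n-a-1$ for $i\le p$, we have
\begin{equation}\label{eq:ME}
\sum_{i\le b}(d_i-a)+E_p
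=\sum_{i=p+1}^b(d_i-a)+\sum_{i=p+1}^{n-a}(p-\bar d_i)^+=M(a,b,p).
\end{equation}
Write $\rho_p=\rho(a,b,p)$. Then $\rho_p=1$ exactly when $\bar d_i\le p$ for
all $i>b$ and $\sum_{p<i\le b}(\bar d_i-p)^+$ is odd. We must show that
$\Delta=\max_{p\le b}(E_p+\rho_p)$.

Let $H$ attain $\Delta$, and let $p\le b$. As
$\sum_{i\le p}d_H(i)\le p(p-1)+\sum_{i>p}\min\{p,\bar d_i\}$, we have
$\Delta\ge E_p$. Suppose that equality holds. Then each $i>p$ has exactly
$\min\{p,\bar d_i\}$ neighbors in $[p]$, and $d_H(i)=\bar d_i$ for
$p<i\le b$. If moreover $\bar d_i\le p$ for all $i>b$, then
$\sum_{p<i\le b}(\bar d_i-p)^+$ is the degree sum of the subgraph induced on
$\{p+1,\dots,b\}$, and so is even. Thus equality forces $\rho_p=0$, and in
all cases $\Delta\ge E_p+\rho_p$.

For the reverse inequality, apply Theorem~\ref{thm:lovasz} to $K_n$ with
$g'(i)=\bar d_i$, taking $g=g'$ on $[b]$ and $g=0$ elsewhere. Choose a
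maximizing pair $S,T$ with $p=|T|$ least, and put $U=[n]-S-T$. Then
\[\Delta=\sum_{i\in T}g(i)-p(n-1-|S|)-\sum_{i\in S}\bar d_i+\tau,\]
where $\tau=1$ if $g=g'$ on $U$ and $\sum_{i\in U}(\bar d_i+p)$ is odd, and
$\tau=0$ otherwise. Moving a vertex $i>b$ from $T$ to $U$ would increase the
terms other than $\tau$ by $n-1-|S|\ge|U|\ge\tau$, contrary to the choice of
$T$. So $T\subseteq[b]$, and
\begin{align*}
\Delta-\tau&=\sum_{i\in T}\bar d_i-p(p-1)-p|U|-\sum_{i\in S}\bar d_i\\
&\le\sum_{i\in T}\bar d_i-p(p-1)-\sum_{i\notin T}\min\{p,\bar d_i\}\ \le\ E_p.
\end{align*}
The last step holds because $x+\min\{p,x\}$ is strictly increasing in $x$.

We are done unless $\tau=1$ and both inequalities are equalities. In that
case $T$ carries the $p$ largest values $\bar d_i$, and after permuting
vertices of $[b]$ with equal values we may assume $T=[p]$. Also
$\bar d_i\ge p$ on $U$ and $\bar d_i\le p$ on $S$. A vertex $i>b$ in $U$ has
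$\bar d_i=g(i)=0$, and so $\bar d_i\le p$ for all $i>b$. Finally,
$\sum_{p<i\le b}(\bar d_i-p)^+=\sum_{i\in U}(\bar d_i-p)$ is odd. Hence
$\rho_p=1$ and $\Delta=E_p+\rho_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:formula}, condition \eqref{eq:main} fails if and only if
some graph $G$ with $\pi(G)\ge\pi$ has a barrier. By
Lemma~\ref{lem:reduce}, this happens if and only if some graph $G$ with
$\pi(G)\ge\pi$ has no $k$-factor. So \eqref{eq:main} is sufficient, monotone
and weakly optimal.

To test it, fix $a$. The numbers $E_p$,
$b_p=\max\{p,|\{i:\bar d_i>p\}|\}$ and $F_p=\sum_{i>p}(\bar d_i-p)^+$ do not
depend on $b$. Since $\bar d$ is sorted, they can all be found from its
partial sums in $O(n)$ operations. We have $\rho(a,b,p)=1$ exactly when
$b\ge b_p$ and $F_p$ is odd. Now let $b$ increase, and keep a running maximum
into which $E_p$ enters at $b=p$ and, if $F_p$ is odd, $E_p+1$ enters at
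$b=b_p$. By \eqref{eq:ME}, this checks all $b$ in $O(n)$ operations.
\end{proof}

For $k=2$, Theorem~\ref{thm:main} is equivalent to Theorem~\ref{thm:two},
since both are best monotone. The parity term is needed even here. The
sequence $(2,3,3,3,4,5)$ satisfies Theorem~\ref{thm:two}, but
$\max_pM(2,4,p)=3<4$.

Two further consequences are immediate. A barrier also rules out a
\emph{fractional $k$-factor}, that is, a weighting of the edges from $[0,1]$
with sum $k$ at each vertex. So for $kn$ even, $k$-factors and fractional
$k$-factors have the same best monotone condition. Also, for $k<k'$ the term
$\tau$ vanishes in Theorem~\ref{thm:lovasz} with $g=k$ and $g'=k'$. So
replacing $k(b-a)$ by $kb-k'a$ in \eqref{eq:main} gives the best monotone
condition for a factor with all degrees between $k$ and $k'$.

\section{The number of nonredundant conditions}\label{s3}

We now estimate $f(k,n)$ over the whole range of $k$ and $n$.

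\begin{thm}\label{thm:range}
Let $\omega=\min\{k,n-k\}$. There are absolute constants $c_1,c_2>0$ such
that $f(k,n)\le n\,e^{c_2\omega}$ always, and $f(k,n)\ge e^{c_1\omega}$
whenever $\omega$ is sufficiently large.
\end{thm}

Thus $f(k,n)$ is superpolynomial in $k$ if $(n-k)/\log k\to\infty$, which
proves Conjecture~\ref{conj}. It is polynomially bounded if
$n-k=O(\log k)$.

Call $(a,b)$ a \emph{bad pair} for $\pi$ if $0\le a<b\le n-a$ and
$m_\pi(a,b)<k(b-a)$. By Lemma~\ref{lem:reduce}, every sink has a bad pair.
We first give a necessary and a sufficient condition for being a sink.

\begin{lem}\label{lem:nec}
Let $(a,b)$ be a bad pair for a sink $\pi$, let $t=b-a$, and let $G$ be a
graph on $[n]$ with $d_G(i)=d_i$. Then the last $a$ vertices are universal,
$\{b+1,\dots,n-a\}$ is a clique, and
$kt-2\le\sum_{i\le b}(d_i-a)\le kt-1$.
\end{lem}

\begin{proof}
A graph attaining $m_\pi(a,b)$ has no $k$-factor, so its degree sequence is
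$\pi$. Taking such a graph with $A$ universal shows that the last $a$ terms
of $\pi$ equal $n-1$, and that $\sum_{i\le b}(d_i-a)\le kt-1$. So the last
$a$ and the first $b$ vertices form a barrier in $G$. By maximality, adding
any edge destroys this barrier. An edge inside $\{b+1,\dots,n-a\}$ would not
change the sum, so this set is a clique. Since $G\ne K_n$, and a new edge
raises the sum by at most 2, the sum is at least $kt-2$.
\end{proof}

The next proof ends with a comparison of degree sums, as does the proof of
the edge-connectivity result \cite[Theorem~3.1.3]{Survey}.

\begin{lem}\label{lem:suff}
Let $(A,B)$ be a barrier of type $(a,b)$ in $G$, and put $t=b-a$ and
$C=V(G)-A-B$. Suppose that
\begin{itemize}
\item[(i)] the vertices of $A$ are universal, $C$ is a clique, and either
$e(B,C)=kt-1$, or $C=\varnothing$ and $2e(B)=kt-2$;
\item[(ii)] $b\ge k+2$, the degrees in $B$ lie between $k$ and $a+k-2$, and
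all other degrees are at least $a+k+2$;
\item[(iii)] no pair $(\alpha,\beta)$ with $\alpha>a$ is bad for $\pi(G)$.
\end{itemize}
Then $\pi(G)$ is a sink, and $(a,b)$ is its only bad pair.
\end{lem}

\begin{proof}
Let $\pi=\pi(G)$ and $\alpha\le a$. By \eqref{eq:easy},
\[m_\pi(\alpha,\beta)-k(\beta-\alpha)\ge\sum_{i\le\beta}(d_i-k)-\alpha(\beta-k).\]
For $\beta\le k$ the right side is nonnegative. For $\beta>k$ we rewrite it
and use (i) and (ii):
\[\sum_{i\le\beta}(d_i-a-k)+ka+(a-\alpha)(\beta-k)
\ge-2+2|\beta-b|+(a-\alpha)(\beta-k).\]
This is nonnegative unless $(\alpha,\beta)=(a,b)$. So $(a,b)$ is the only
bad pair.

Suppose that $G'$ has no $k$-factor and $\pi(G')\ge\pi$. By
Lemma~\ref{lem:reduce}, some $G''$ with $\pi(G'')\ge\pi(G')$ has a barrier,
and its type must be $(a,b)$. Any barrier of this type satisfies
$2e(B)+e(B,C)\le kt-1$, so by (i) the graph $G''$ has no more edges than
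$G$. Hence $\pi(G'')=\pi(G')=\pi$.
\end{proof}

We will use the fact that there are $e^{O(\sqrt N)}$ partitions of integers
at most $N$ \cite{HR}. We also use a theorem of Zverovich and
Zverovich~\cite{ZZ}: a sequence of $\sigma$ positive integers with even sum,
least term $\delta$ and greatest term $\Delta$ is graphical if
$(\Delta+\delta+1)^2\le4\delta\sigma$, or equivalently if
\begin{equation}\label{eq:ZZ}
(\Delta-\delta+1)^2\le4\delta(\sigma-1-\Delta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:range}]
We begin with the lower bound. Put $g=\lfloor\omega/10\rfloor$,
$\ell=\lfloor g/4\rfloor$ and $\sigma=k+g$. Let $t$ be the least integer
with $t\equiv n\pmod2$ and $t\ge\max\{g-1,\,2\sigma-n\}$, and put
$a=(n-t)/2$ and $b=(n+t)/2$. If $n\le2k+g+1$, then $b=\sigma$ and
$a=n-k-g\ge9g$. Otherwise $t\le g$, $b\ge\sigma$ and $a>k$. In both cases
$g-1\le t\le k-8g$, and $kt$ is even.

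Among the integer sequences $0\le\lambda_1\le\dots\le\lambda_\ell\le\ell$,
at least $\binom{2\ell}{\ell}/(\ell^2+1)$ have the same sum
$\Lambda\le\ell^2$. Take the nondecreasing sequence of $\sigma$ integers
that differ by at most 1 and have sum $kt-2-\Lambda$, and add one of these
$\lambda$ to its last $\ell$ terms. Different $\lambda$ give different
nondecreasing sequences, each with sum $kt-2$. For large $g$, the extreme
terms of such a sequence satisfy
\[\delta\ge\frac{k(g-1)-2-\ell^2}{\sigma}-1\ge\frac g2,\qquad
\Delta\le t+\ell\le k-7g,\qquad\Delta-\delta\le\ell+1.\]
So \eqref{eq:ZZ} holds, and the sequence has a realization $F$. Let
$G=K_a+(F\cup\overline{K_{b-\sigma}})$, with $A=V(K_a)$ and $B=V(G)-A$. It
suffices to verify the hypotheses of Lemma~\ref{lem:suff}.

Hypotheses (i) and (ii) are clear, except for the lower bound $k$ on the
degrees when $a\le k$. In that case $b=\sigma$ and
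$(kt-2-\Lambda)-\sigma(k-a)=ag-2-\Lambda\ge0$, so $\delta\ge k-a$ as
required. For (iii), let $\alpha=a+i$ and $\beta=b-j$ with $i\ge1$. Since
$\beta\le n-\alpha$, we have $j\ge i$. Only $\sigma$ vertices of $B$ have
degree greater than $a$, so \eqref{eq:easy} gives
\[m_{\pi(G)}(\alpha,\beta)\ge kt-2-i\sigma-j(k-7g)\ge k(t-i-j)=k(\beta-\alpha).\]
This proves the lower bound.

For $n\ge2k$, the upper bound follows from Theorem~\ref{thm:rate}(a) below.
So let $\omega=n-k$, and let $\pi$ be a sink. If $d_1<k$, then by maximality
$\pi$ is the degree sequence of $K_{k-1}+(K_1\cup K_{n-k})$. Otherwise, take
a bad pair $(a,b)$. Lemma~\ref{lem:nec} gives
$0\le\sum_{i\le b}(d_i-k)<a(b-k)$. Hence $b>k$ and $a\le n-b<\omega$, and so
$\sum_{i\le n}(d_i-k)\le2\omega^2$. Thus $\pi$ is determined by a partition
of an integer at most $2\omega^2$, and there are $e^{O(\omega)}$ of these.
\end{proof}

\section{The exact growth rate}\label{s4}

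For $0<u<v$, put
\[J(v,u)=-\int_0^1\log\bigl((1-e^{us-v})(1-e^{-us})\bigr)\,ds.\]
This function is jointly convex. For fixed $v$, its derivative in $u$ tends
to $-\infty$ as $u\to0$ and to $+\infty$ as $u\to v$, so $\min_uJ(v,u)$ is
attained. The minimum is a convex, and hence continuous, decreasing function
of $v$, and it tends to infinity as $v\to0$. There is therefore a unique
$\kappa>0$ with
\[\kappa=\min_{0<u<\kappa}J(\kappa,u).\]
From now on $u$ denotes the minimizer. Numerically, $\kappa\approx1.608$,
$u\approx1.284$ and $e^{2\kappa}\approx24.9$; the proofs do not use these
values.

\begin{thm}\label{thm:rate}
\mbox{}
\begin{itemize}
\item[(a)] We have $f(k,n)\le n\,e^{2\kappa k+O(\sqrt k)}$, uniformly in $n$.
\item[(b)] For every $\varepsilon>0$ there is a $K$ such that
$f(k,n)\ge n\,e^{(2\kappa-\varepsilon)k}$ whenever $k\ge K$ and $n\ge Kk$.
\end{itemize}
\end{thm}

We will see that a sink is essentially described by two pairs of
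partitions, and so we first count such pairs. We write $|\lambda|$ for the
sum of a partition $\lambda$, and ignore zero parts. Call $(\lambda,\mu)$ an
\emph{$(h,w)$-pair} if $\lambda$ has at most $h$ parts, each at most $w$,
and every part of $\mu$ is at most $h$.

\begin{lem}\label{lem:upper}
For $D\ge0$, the number of $(h,w)$-pairs with $|\mu|\le|\lambda|+D$ is at
most $\exp\bigl(\kappa(h+w)+O(\sqrt{h+D})\bigr)$.
\end{lem}

\begin{proof}
We may assume $h\ge1$. Remove parts from $\mu$ until $|\mu|\le|\lambda|$.
The removed parts have sum at most $h+D$, so it suffices to treat $D=0$.
Draw $\lambda$ in a box with $h$ rows and $w$ columns. Let $m_i$ be the
number of its columns of height $i$, so that $m_0+\dots+m_h=w$, and let
$m_i'$ be the multiplicity of $i$ in $\mu$. Then
\[1\le e^{u(|\lambda|-|\mu|)/h}
=e^{\kappa w}\prod_{i=0}^he^{(ui/h-\kappa)m_i}\prod_{i=1}^he^{-(ui/h)m_i'}.\]
Summing over all nonnegative $m_i,m_i'$ bounds the number of pairs by
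\[e^{\kappa w}\prod_{i=0}^h\frac1{1-e^{ui/h-\kappa}}\prod_{i=1}^h\frac1{1-e^{-ui/h}}
\le\frac{e^{\kappa w+hJ(\kappa,u)}}{1-e^{u-\kappa}}
=\frac{e^{\kappa(h+w)}}{1-e^{u-\kappa}}.\]
Here we have set aside the factor $i=h$ of the first product, and compared
the logarithms of the remaining products with integrals of monotone
functions.
\end{proof}

Call $(\lambda,\mu)$ \emph{bigraphical} if $\lambda$ and $\mu$ are the
degrees on the two sides of a bipartite graph. Let $\nu$ be the conjugate of
$\lambda$. By the Gale--Ryser theorem \cite{Ga,Ry}, the pair is bigraphical
if and only if $|\mu|=|\nu|$ and
\begin{equation}\label{eq:GR}
\sum_i(\mu_i-x)^+\le\sum_i(\nu_i-x)^+\qquad\text{for all }x\ge0.
\end{equation}
To produce many such pairs, we use random partitions with independent
geometric multiplicities. This method goes back to Fristedt~\cite{Fr}, and
was applied to partitions in a box in~\cite{MPP}.

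\begin{lem}\label{lem:lower}
For every $\varepsilon>0$ there is an integer $K_0\ge1$ such that, for all
large $k$, there are positive integers $h,w$ with $h+w=k-2$ and the
following property. For each residue class modulo $k$, at least
$e^{(\kappa-\varepsilon)k}$ bigraphical $(h,w)$-pairs $(\lambda,\mu)$ have
$|\lambda|$ in that class and at most $K_0k$ parts in $\mu$.
\end{lem}

\begin{proof}
Put $\varphi(s)=1/(e^{\kappa-us}-1)$, $\psi(s)=1/(e^{us}-1)$ and
$W=\int_0^1\varphi$. Since $u$ minimizes $J(\kappa,\cdot)$,
\begin{equation}\label{eq:stat}
\int_0^1s\,(\varphi(s)-\psi(s))\,ds=0.
\end{equation}
Fix a small $\delta>0$. The function $\varphi-\psi$ is increasing, so it
changes sign once, at some $s_0$. For $r\ge0$, let $\chi(s)=(s-r)^+/s$ if
$s\ge\delta$, and $\chi(s)=0$ otherwise. As $\chi$ is nondecreasing,
\eqref{eq:stat} gives
\begin{equation}\label{eq:cross}
\int_\delta^1(s-r)^+(\varphi-\psi)\,ds
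=\int_0^1(\chi(s)-\chi(s_0))\,s\,(\varphi-\psi)\,ds\ge0.
\end{equation}

Let $h=\lfloor k/(1+W+5\delta)\rfloor$ and $w=k-2-h$. Choose random
partitions $\nu,\mu$ with parts in $[\delta h,h]$ as follows. All
multiplicities are independent, and the part $i$ occurs $m$ times with
probability $(1-\theta)\theta^m$, where $\theta=e^{ui/h-\kappa}$ for $\nu$
and $\theta=e^{-ui/h}$ for $\mu$. The means are $\varphi(i/h)$ and
$\psi(i/h)$, and the variances are bounded in terms of $\delta$. Let
$N_\nu(s)$ and $N_\mu(s)$ count the parts exceeding $sh$. By Kolmogorov's
inequality, with probability tending to 1 we have, for all $0\le s\le1$,
\begin{equation}\label{eq:conc}
\Bigl|N_\nu(s)-h\int_{\max\{s,\delta\}}^1\varphi\Bigr|\le\delta h,\qquad
\Bigl|N_\mu(s)-h\int_{\max\{s,\delta\}}^1\psi\Bigr|\le\delta h.
\end{equation}
The negative logarithm of the probability of the outcome $(\nu,\mu)$ has
variance $O(h)$ and mean $(H_\delta+o(1))h$, where
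\[H_\delta=\int_\delta^1\Bigl(-\log\bigl((1-e^{us-\kappa})(1-e^{-us})\bigr)
+(\kappa-us)\varphi(s)+us\,\psi(s)\Bigr)ds.\]
So for large $k$, the outcomes that satisfy \eqref{eq:conc} and have
probability at most $e^{-(H_\delta-\delta)h}$ carry at least half the mass.
There are thus at least $\frac12e^{(H_\delta-\delta)h}$ of them. We modify
each in three steps.

First, add $\lceil2\delta h\rceil$ parts equal to $h$ to $\nu$. By
\eqref{eq:conc}, we now have
$N_\nu(s)-N_\mu(s)\ge h\int_{\max\{s,\delta\}}^1(\varphi-\psi)$ for $s<1$.
Hence, for $0\le r\le1$,
\[\sum_i(\nu_i-rh)^+-\sum_i(\mu_i-rh)^+=h\int_r^1(N_\nu-N_\mu)
\ge h^2\int_\delta^1(s-r)^+(\varphi-\psi)\,ds.\]
By \eqref{eq:cross}, condition \eqref{eq:GR} holds. In particular
$|\mu|\le|\nu|$.

Second, add to $\mu$ parts equal to $\eta=\lceil\delta h\rceil$, and at most
one smaller part, until $|\mu|=|\nu|$. Then \eqref{eq:GR} still holds for
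$x=0$ and for $x\ge\eta$. It also holds in between, where its left side is
convex and its right side is linear.

Third, add the same parts to both partitions, so as to bring their sum into
the prescribed residue class. We take these parts to have sum less than $k$,
and to equal $h$ apart from at most one smaller part. This preserves
\eqref{eq:GR}.

For large $k$, the partition $\nu$ now has at most $(W+4\delta)h\le w$
parts. All but two parts of $\mu$ are at least $\delta h$, and $|\mu|\le hk$,
so $\mu$ has at most $k/\delta+2$ parts. With $\lambda$ the conjugate of
$\nu$, we obtain a pair of the required kind for $K_0=\lceil2/\delta\rceil$.
The parts added in the last two steps are determined by their sums, so each
pair arises from $O(k^3)$ outcomes. Finally, \eqref{eq:stat} shows that
$H_\delta\to\kappa(1+W)$ as $\delta\to0$. So we may choose $\delta$ with
$(H_\delta-\delta)/(1+W+5\delta)>\kappa-\varepsilon$.
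\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(a)]
Let $\pi$ be a sink, choose a bad pair $(a,b)$ with $t=b-a$ least, and let
$G$ be as in Lemma~\ref{lem:nec}. Put $N=n-a$, $B=[b]$ and $C=[N]-B$. Let
$x_i=d_i-a$ be the degree of $i$ in the subgraph induced on $[N]$. Since $C$
is a clique, a vertex $i\in C$ has exactly $y_i=x_i-(N-b-1)$ neighbors
in~$B$.

If $t\le2$, then $\pi$ is determined by $a$, $t$ and the partitions
$(x_i)_{i\in B}$ and $(y_i)_{i\in C}$, both of sum less than $2k$. This
gives at most $n\,e^{O(\sqrt k)}$ sinks.

Let $t\ge3$. The pair $(a+1,b-1)$ is not bad, so by Lemma~\ref{lem:formula}
there is a $p\le b-1$ with $M(a+1,b-1,p)\ge k(t-2)-1$. Put
\[r=b-p,\qquad z_i=\bigl(x_i-(N-p-1)\bigr)^+\quad(p<i\le N),\qquad
D=\sum_{i\le p}x_i-\sum_{i=p+1}^Nz_i.\]
Then $M(a+1,b-1,p)=\sum_{i\le b}x_i-D-x_b-(r-1)-z_N$. As
$\sum_{i\le b}x_i\le kt-1$, we get
\begin{equation}\label{eq:hook}
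D+x_b+r+z_N\le2k+1.
\end{equation}

Let $T=[p]$, let $S$ be the set of $i$ with $z_i>0$, and let $U=[N]-T-S$.
The set $S$ is a final segment of $[N]$. Put $s=|S|$ and $R=U\cap B$, and
let $\bar e$ be the number of non-edges between $S$ and $U$. For $i\in S$,
the number $z_i$ is the number of neighbors of $i$ in $T$ minus the number
of its non-neighbors in $(S\cup U)-\{i\}$. Therefore
\begin{equation}\label{eq:D}
D\ge2e(T)+e(T,U)+\bar e\ge0.
\end{equation}
If $b\in S$, then $x_b\ge N-p\ge s$. If $b\in U$, then $x_b\ge s-\bar e$. In
both cases $s\le x_b+D$. With $w=(x_b-s)^+$, inequality \eqref{eq:hook} now
gives
\begin{equation}\label{eq:perim}
(s+z_N)+(r+w)\le2k+1.
\end{equation}

We record the following six partitions.
\begin{itemize}
\item Let $\lambda=(z_i)_{i\in S}$ and $\mu=(\min\{x_i,s\})_{i\in T}$. These
form an $(s,z_N)$-pair, and $|\mu|\le|\lambda|+D$ by the definition of $D$.
\item Let $\lambda'=((x_i-s)^+)_{i\in R}$ and $\mu'=(y_i)_{i\in U\cap C}$.
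These form an $(r,w)$-pair, since $z_i=0$ means $y_i\le r$ for $i\in C$.
Again $|\mu'|\le|\lambda'|+D$. Indeed, if $U\cap C\ne\varnothing$, then
$B=T\cup R$, and by \eqref{eq:D},
\[|\mu'|\le e(T,U)+\sum_{i\in R}\bigl(x_i-e(\{i\},S)\bigr)
\le e(T,U)+|\lambda'|+\bar e\le|\lambda'|+D.\]
\item The last two are $((x_i-s)^+)_{i\in T}$ and $((s-x_i)^+)_{i\in R}$.
Their sums are at most $2e(T)+e(T,U)$ and $\bar e$, respectively, and so at
most $D\le2k+1$.
\end{itemize}
Since $(x_i)$ is nondecreasing, these partitions together with $a,t,r,s$
determine $\pi$. The numbers $r,s,w,z_N$ are $O(k)$. So is $t$, because
Lemma~\ref{lem:nec} gives
\[kt-2\le\sum_{i\le b}x_i\le sz_N+D+rx_b=O(k^2).\]
By Lemma~\ref{lem:upper} and \eqref{eq:perim}, there are at most
$n\,k^{O(1)}e^{\kappa(2k+1)+O(\sqrt k)}$ possibilities for $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(b)]
Apply Lemma~\ref{lem:lower} with $\varepsilon/3$, put $L=K_0k$, and assume
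$n\ge20L$. Choose two pairs $(\lambda,\mu)$ and $(\lambda',\mu')$ from that
lemma, with $|\lambda|\equiv-h^2$ and $|\lambda'|\equiv-1\pmod k$. Define the
integer $t$ by
\[h^2+|\lambda|+|\lambda'|=kt-1.\]
The left side is at most $(h+w)^2$, so $1\le t\le k$. Choose an integer $a$
with $L+k\le a\le n/2-L-2k$, and put $b=a+t$. There are at least $n/4$
choices for $a$.

Divide $n$ vertices into sets $T,R,U,S,A$ with $|R|=|S|=h$, $|T|=b-h$ and
$|A|=a$. Then $|T|,|U|\ge L$. Put $B=T\cup R$ and $C=U\cup S$. Form $G$ by
making $A$ universal, making $C$ a clique, and adding
\begin{itemize}
\item all edges between $R$ and $S$;
\item a bipartite graph with degrees $\lambda$ on $R$ and $\mu$ on $U$;
\item a bipartite graph with degrees $\lambda'$ on $S$ and $\mu'$ on $T$.
\end{itemize}
The degrees on $T,R,U,S$ are, respectively,
\[a+\mu'_l,\qquad a+h+\lambda_l,\qquad n-b-1+\mu_l,\qquad n-b-1+h+\lambda'_l,\]
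where the partitions are padded with zeros. So the sets $T,R,U,S,A$ appear
in this order in $\pi(G)$. Also $(A,B)$ is a barrier, and (i) and (ii) of
Lemma~\ref{lem:suff} hold.

For (iii), let $\alpha=a+i$ and $\beta=b-j$, where $i\ge1$ and
$\alpha<\beta\le n-\alpha$. Here $j$ may be negative. At most $i$ vertices
of $S$ have index greater than $n-\alpha$, so the parts of $\lambda'$ on the
other vertices of $S$ have sum at least $|\lambda'|-iw$.

\medskip\noindent
\textsc{Case 1:} $j\le h$. Take $p=b-h$. The second sum in
$M(\alpha,\beta,p)$ is at least $|\lambda'|-iw$. For $j=0$ the first sum
equals $h^2+|\lambda|-ih$. Each term $d_l-\alpha$ with $l\le b$ is at most
$k$. Each term with $l>b$ is at least $n-b-1-n/2\ge k$, since $\alpha<n/2$.
Hence, for either sign of $j$,
\[M(\alpha,\beta,p)\ge h^2+|\lambda|-ih-jk+|\lambda'|-iw
=kt-1-i(k-2)-jk\ge k(\beta-\alpha).\]

\noindent
\textsc{Case 2:} $j>h$. Take $p=\beta$. A vertex of $S$ with index at most
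$n-\alpha$ contributes $(\lambda'_l-(j-h))^+$ to the second sum. Since
$|\lambda'|\ge kt-1-h(k-2)\ge k(t-h)$, we get
\[M(\alpha,\beta,p)\ge|\lambda'|-iw-(j-h)h\ge k(t-i-j)=k(\beta-\alpha).\]

So (iii) holds by Lemma~\ref{lem:formula}, and $\pi(G)$ is a sink. It
determines its only bad pair $(a,b)$, and therefore also the four
partitions. Hence, for large $k$,
\[f(k,n)\ge\tfrac14n\,e^{2(\kappa-\varepsilon/3)k}\ge n\,e^{(2\kappa-\varepsilon)k}.
\qedhere\]
\end{proof}

\end{document}
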